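# Proof of the Absence of Linear Power Corrections to Factorization for Deeply Virtual Compton Scattering

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the deeply virtual Compton amplitudes contain only even powers of $1/Q$ for a transverse virtual photon, and only odd powers for a longitudinal one, up to logarithms. This holds at every power, to all orders in perturbation theory, for arbitrary quark masses and generic physical kinematics. The leading-twist factorization formula for the transverse amplitudes therefore has an error of order $1/Q^2$, and the non-collinear terms of order $1/Q$ allowed by earlier analyses are absent. The twist-three formula for the longitudinal amplitudes has an error of order $1/Q^3$.

## I. Introduction

In this paper we determine the accuracy of the factorization theorem for deeply virtual Compton scattering (DVCS). The process is a principal source of information on off-forward parton distributions [1]. It is measured at moderate $Q$, so it matters whether the first correction falls like $1/Q$ or like $1/Q^2$.

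Factorization at the leading power was proved by Radyushkin, by Ji and Osborne [2], and by Collins and Freund [3]. The power counting of Ref. [3] bounds the neglected terms only by $1/Q$. It assigns that size to regions where partons are collinear to the real photon, and to the region where a quark entering the hard scattering is soft.

Twist-three terms were studied at low orders in Ref. [4]. The strongest all-order result is that of Schoenleber and Szafron [5], reviewed in Ref. [6]. They established twist-three factorization for a longitudinal virtual photon. For a transverse one, they found that ultrasoft and photon-collinear lines can contribute at order $1/Q$, outside the collinear formula. The ultrasoft term vanishes in their one-loop example, but they point out that this cancellation relies on chiral symmetry.

We prove that the transverse amplitudes have no $1/Q$ term in any graph, whether or not masses and vertices break chiral symmetry. This completes factorization through order $1/Q$ in perturbation theory. We also exclude every higher odd power. The same pattern was found by calculation for the kinematic corrections through twist six [7]; here it is proved for the whole amplitude. It is not a general property of Feynman integrals, since odd powers of a small mass do occur in wide-angle scattering [8].

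Unlike Refs. [3,5], we assume no list of momentum regions. We use the Newton polytope of the graph [9] and the associated sector decomposition [10]. Ma has classified the facets of this polytope for massless wide-angle expansions [11], and matroids have been used to describe Symanzik polynomials in Ref. [12]. The new step is to identify the terms that grow with $Q$ with common bases of two matroids, one for the flow of plus momentum and one for the flow of minus momentum. This forces all scaling exponents to be integers, with masses and collinear external lines present.

The theorems are stated in Sec. II and proved in Sec. III. Section III G returns to the soft quark of Refs. [3,5].

## II. Factorization Theorem

We consider

$$\gamma^*(q)+N(p)\to\gamma(q')+N'(p'),\tag{1}$$

with $q^2=-Q^2$, $q'^2=0$, $p^2=M^2$ and $p'^2=M'^2$. We take $Q\to\infty$ at fixed $t=(p-p')^2<0$ and $x=Q^2/(2p\cdot q)\in(0,1)$. Masses are measured in a fixed unit, and we write

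$$\lambda=1/Q^2,\qquad \omega=1/x .$$

Our light-cone coordinates satisfy $V^2=2V^+V^--\mathbf V_\perp^2$. As in Refs. [5,7] the photons define the axis, and we boost so that $p^+=1$:

$$
\begin{aligned}
q&=\Big(-\zeta,\frac{Q^2}{2\zeta},\mathbf 0\Big),&
q'&=\Big(0,\frac{Q^2+t}{2\zeta},\mathbf 0\Big),\\
p&=\Big(1,\frac{M^2+\mathbf p_\perp^2}{2},\mathbf p_\perp\Big),&
p'&=\Big(1-\zeta,\frac{M'^2+\mathbf p_\perp^2}{2(1-\zeta)},\mathbf p_\perp\Big),
\end{aligned}\tag{2}
$$

where

$$\zeta=\frac{1+\lambda t}{\omega+\lambda(t+M^2-M'^2)},\qquad
\zeta^2\mathbf p_\perp^2=-(1-\zeta)t-\zeta M'^2+\zeta(1-\zeta)M^2 .\tag{3}$$

We call the kinematics *physical* if $\mathbf p_\perp^2>0$ at $\lambda=0$. The transverse polarization vectors are constant, and the longitudinal one is

$$\epsilon_0=\frac1Q\Big(\zeta,\frac{Q^2}{2\zeta},\mathbf 0\Big).\tag{4}$$

Let $T_{h'h}$ be the amplitude for photon helicities $h\to h'$. The light-front helicities of the target are left implicit.

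In perturbation theory the target must be attached to the graphs in some way. We let $p$ and $p'$ enter at vertices polynomial in the momenta, such as those of gauge-invariant interpolating fields. Extra lines of any mass may be added to model a wave function. All masses $m_e\ge0$ are independent of $Q$. We use a covariant gauge and dimensional regularization.

**Theorem 1.** *Fix the order in the coupling, the masses $m_e$, and the values of $t$ and $M'^2-M^2$. There is a nonzero polynomial in $x$ and $M^2$ such that, at every physical point where it does not vanish, the amplitudes have asymptotic expansions*

$$T_{h',\pm}\sim\sum_n \frac{C_n(\ln Q)}{Q^{2n}},\qquad
T_{h',0}\sim\sum_n\frac{C'_n(\ln Q)}{Q^{2n+1}} .\tag{5}$$

*Here $n$ runs over integers bounded below, and $C_n$, $C'_n$ are polynomials. Each graph has this form separately.*

*If the target is stable, in the sense that three valence lines of mass at least $m$ join $p$ to $p'$ and $M,M'<3m$, then no value of $M$ and only finitely many values of $x$ are excluded.*

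We combine this with two published results. Both concern the matrix element proper, for which the target vertices lie in the collinear subgraph. With interpolating fields one must first remove contact terms polynomial in $p^2$ or $p'^2$. This is a $Q$-independent linear operation on the invariant amplitudes, and it preserves the form (5).

1. At each order, $T_{h',\pm}$ differs by a power-suppressed amount from
$$T^{(2)}_{h',\pm}=\sum_i\int dx_1\, f_i(x_1,x_1-x,t,\mu)\,H_i^{h',\pm}(x_1/x,Q/\mu),\tag{6}$$
where the $f_i$ are twist-two distributions [3]. At fixed $\mu$, each order of $T^{(2)}$ is a polynomial in $\ln Q$.

2. For massless quarks, $T_{h',0}=T^{(3)}_{h',0}+O(Q^{-2})$ up to logarithms, where $T^{(3)}$ is a sum of convolutions of hard coefficients with twist-three distributions [5]. Each order of $QT^{(3)}$ is a polynomial in $\ln Q$.

**Theorem 2.** *At the kinematic points allowed by Theorem 1, and at each order in the coupling,*

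$$T_{h',\pm}=T^{(2)}_{h',\pm}+O\big(Q^{-2}\ln^cQ\big)\tag{7}$$

*for arbitrary quark masses, and*

$$T_{h',0}=T^{(3)}_{h',0}+O\big(Q^{-3}\ln^cQ\big)\tag{8}$$

*for massless quarks. The integer $c$ depends on the order.*

These powers are optimal, because the kinematic corrections at these orders are nonzero [7].

## III. Proof of Theorems

The proof has five steps:

- Reduce each graph to scalar integrals with one parametric polynomial.
- Define its regions and show that their scaling exponents are integers.
- Divide the integration domain into sectors built from these regions.
- Show that in physical kinematics the zeros of the polynomial create no further regions.
- Read off the powers of $\lambda$.

### A. Reduction to scalar integrals

Take a connected graph with $L$ loops and a set $E$ of $N$ lines. A tensor integral is a finite sum of scalar integrals of the same graph, with raised propagator powers and with the dimension shifted by even integers. The coefficients are polynomial in the external momenta and the metric [13]. Each scalar integral has the representation [14]

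$$I=\frac{\Gamma(D)}{\Gamma\big((L+1)D-\sum_e\nu_e\big)\prod_e\Gamma(\nu_e)}
\int_0^\infty\prod_e d\alpha_e\,\alpha_e^{\nu_e-1}\,(\mathcal G-i0)^{-D},\tag{9}$$

where $D$ is half the shifted dimension and $\mathcal G$ is the sum of the two Symanzik polynomials. As usual, $I$ is defined by analytic continuation in $D$ and $\nu_e$. When the regulators are removed, $D$ and all $\nu_e$ become integers.

Let $U=\sum_S\prod_{e\notin S}\alpha_e$ be the sum over spanning trees $S$. Let $W_X$ be the analogous sum over spanning two-forests that split the external vertices according to the channel $X$. The channels $q,q',p,p'$ isolate one vertex. The channels $s,u,t$ isolate $\{q,p\}$, $\{q,p'\}$ and $\{p,p'\}$ respectively. Since

$$s=M^2+(\omega-1)Q^2,\qquad u=M'^2-t-\omega Q^2,$$

we have $\mathcal G=\mathcal G_0+\lambda\mathcal G_1$, with

$$
\begin{aligned}
\mathcal G_0&=U\Big(1+\sum_e m_e^2\alpha_e\Big)-M^2W_p-M'^2W_{p'}-tW_t
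+\frac{W_q+(1-\omega)W_s+\omega W_u}{\lambda},\\
\mathcal G_1&=\frac{-M^2W_s+(t-M'^2)W_u}{\lambda}.
\end{aligned}\tag{10}
$$

Every monomial of $\mathcal G_0$ and $\mathcal G_1$ occurs in the positive polynomial

$$\mathcal G_*=U\Big(1+\sum_{m_e>0}\alpha_e\Big)+W_p+W_{p'}+W_t+\frac{W_q+W_s+W_u}{\lambda}.\tag{11}$$

We call forests in the channels $q,s,u$ *large*, and those in the channels $p,p',t$ *small*.

If the $\alpha$-exponents of $\mathcal G_*$ lie in an affine hyperplane, the integral is scaleless and vanishes. We assume from now on that they do not. The singularities of (9) at the boundary of the domain are then integrable when $D>0$ and $\nu/D$ lies inside the convex hull of these exponents.

### B. Regions

For $v\in\mathbb R^N$, set $\alpha_e=\lambda^{v_e}$, so that line $e$ has virtuality of order $(Q^2)^{v_e}$. Write $v(A)=\sum_{e\in A}v_e$. After the common factor $\prod_e\alpha_e$ is removed, each monomial of $\mathcal G_*$ is a power of $Q^2$. We call that power its *weight*:

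| Monomial | Weight |
|---|---|
| tree $S$ | $v(S)$ |
| tree $S$ times a massive $\alpha_e$ | $v(S)-v_e$ |
| small forest $B$ | $v(B)$ |
| large forest $B$ | $v(B)+1$ |

The monomials of largest weight are *dominant*. We call $v$ *rigid* if no nonzero shift $v\to v+\delta$ changes the weights of all these monomials by the same amount. The rigid vectors are the facet regions of Ref. [9].

### C. Proof of absence of fractional scaling

**Lemma 1.** *Every rigid vector has integer components.*

We use three standard facts about matroids.

(a) *Weight splitting* [15]. Let two matroids on the same finite set have a common basis, and let $v$ be a real weight function. Then $v=v^++v^-$, where every common basis of maximal $v$-weight has maximal $v^+$-weight among the bases of the first matroid, and maximal $v^-$-weight among those of the second.

(b) In a single matroid, all bases of maximal weight have the same list of element weights, counted with multiplicity [16].

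(c) *Symmetric exchange* [16]. If $X,Y$ are bases and $a\in X\setminus Y$, there is $b\in Y\setminus X$ such that interchanging $a$ and $b$ turns both $X$ and $Y$ into bases.

*Proof.* Assign a unit vector $\hat e_i$ to each vertex $i$, and represent a line from $i$ to $j$ by $\hat e_i-\hat e_j$. Add one further element, labeled $0$, represented by either

$$\pi_+=2\hat e_p-\hat e_{p'}-\hat e_q\qquad\text{or}\qquad \pi_-=\hat e_q-\hat e_{q'} .\tag{12}$$

Linear independence defines two matroids $\mathcal M_\pm$ on $E\cup\{0\}$.

The bases of $\mathcal M_\pm$ are the spanning trees, together with the sets $B\cup\{0\}$ for which $B$ is a two-forest and $\pi_\pm$ has a nonzero sum over one component of $B$. The channels with a nonzero sum are

$$\mathcal M_+:\ q,s,u,p,p',t,\qquad\qquad \mathcal M_-:\ q,s,u,q'.$$

Thus the common bases are exactly the trees and the sets $B\cup\{0\}$ with $B$ large.

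Let $v$ be rigid, and let $w$ be the dominant weight.

*Step 1: some tree is dominant.* The shift $\delta=(1,\dots,1)$ changes the weights of the last three kinds of monomial equally. If no tree were dominant, $v$ would not be rigid. Hence $w=\max_S v(S)$.

*Step 2: each dominant mass term or small forest is a dominant tree monomial times one $\alpha_e$ with $v_e=0$.*

If $e$ is massive, multiplying a dominant tree by $\alpha_e$ gives weight $w-v_e$, so $v_e\ge0$. The equality $v(S)-v_e=w$ then forces $v(S)=w$ and $v_e=0$.

Now let $B$ be a dominant small forest. For this step, give the element $0$ weight zero. Every basis of $\mathcal M_+$ then has weight at most $w$, since its tree or forest occurs in $\mathcal G_*$. Apply (c) to $B\cup\{0\}$, a dominant tree $S$, and the element $0$. We obtain a line $e$ for which $B\cup\{e\}$ and $(S\setminus\{e\})\cup\{0\}$ are both bases. Their weights are $w+v_e$ and $w-v_e$. Therefore $v_e=0$, and $B\cup\{e\}$ is a dominant tree.

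*Step 3: a non-integer component permits a shift.* Now put $v_0=1$. By Step 1, the dominant trees and dominant large forests correspond exactly to the common bases of maximal weight. Split $v=v^++v^-$ on $E\cup\{0\}$ as in (a).

Suppose that $v_f\notin\mathbb Z$ for some line $f$. Let $\phi$ be the indicator function of the set $v_f^++\mathbb Z$, and define

$$\delta_e=\phi(v_e^+)-\phi(-v_e^-).\tag{13}$$

The two arguments differ by $v_e$. Hence $\delta_e=0$ whenever $v_e$ is an integer, and in particular $\delta_0=0$. On the other hand, $\delta_f=1$.

By (a) and (b), the sum $\sum_{e\in X}\phi(v^+_e)$ is the same for every maximal common basis $X$. So is the sum $\sum_{e\in X}\phi(-v^-_e)$. The shift $\delta$ therefore changes the weights of all dominant trees and large forests equally. By Step 2, it changes the remaining dominant weights by the same amount, since $\delta_e=0$ when $v_e=0$. This contradicts rigidity. ∎

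One can think of $v_e^\pm$ as the exponents of the components $k_e^\pm$ of the line's momentum. The shift (13) is then a longitudinal boost of part of the graph.

### D. Sectors

We follow Ref. [10], treating $\lambda$ as one more variable. Put $\alpha_e=\exp(-v_e)$ and $\lambda=\exp(-r)$. The logarithm of each monomial of $\mathcal G_*$ is an integer linear form in $(v,r)$. Let $\tau(v,r)$ be the maximum of these forms.

The half-space $r\ge0$ divides into polyhedral cones, on each of which one form is maximal. The cones contain no full line, because the integral is not scaleless. Triangulate each cone using only its own edges.

An edge with $r=0$ is rational, and we choose an integer generator for it. For an edge with $r>0$, we choose the generator $(v,1)$. This $v$ is rigid: otherwise $(v\pm\varepsilon\delta,1)$ would both lie in the cone for small $\varepsilon$, and the ray would not be an edge. By Lemma 1, $v$ is an integer vector.

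Each simplicial cone thus has integer generators $(v^{(k)},r_k)$, $k=1,\dots,N+1$, with $r_k\in\{0,1\}$. It is parametrized by $0<z_k\le1$ through

$$\alpha_e=\prod_k z_k^{v_e^{(k)}},\qquad \lambda=\prod_{k\in K}z_k,\qquad K=\{k:r_k=1\}.\tag{14}$$

With $\tau_k=\tau(v^{(k)},r_k)\in\mathbb Z$, we have

$$\mathcal G=R(z)\prod_kz_k^{-\tau_k},\qquad R=R_0+\lambda R_1,$$

where $R_0$ and $R_1$ are polynomials in $z$. The polynomial $R_*$ obtained in the same way from $\mathcal G_*$ satisfies $R_*\ge1$ on the closed unit cube.

Up to a constant Jacobian and the prefactor in (9), the sector contributes

$$\int_{[0,1]^{N+1}}\prod_k dz_k\,z_k^{b_k-1}\;
\lambda\,\delta\Big(\lambda-\prod_{k\in K}z_k\Big)\,(R-i0)^{-D},\qquad
b_k=\nu\cdot v^{(k)}+D\tau_k .\tag{15}$$

When the regulators are removed, every $b_k$ is an integer.

### E. Proof of absence of pinches

In the physical region, $R$ changes sign. Cancellations of this kind can create regions that the Newton polytope misses [17], so we must exclude them. Let $Z$ be the part of the closed cube on which $\prod_{k\in K}z_k=0$.

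**Lemma 2.** *Let $\eta=(\omega,M^2)$ lie outside the zero set of a certain nonzero polynomial. Then at every $z\in Z$ with $R(z)=0$ there is an index $j$ such that $0<z_j<1$ and $\partial R/\partial z_j\ne0$.*

*Proof.* On $Z$ we have $R=R_0$, which is an affine function of $\eta$. Choose a point $\eta_0$ with $\omega=1/2$ and with $M^2$ and $M'^2$ both negative. All coefficients of $\mathcal G_0$ in (10) are then positive, so $R_0(z;\eta_0)>0$ on the closed cube.

The set $Z$ is a finite union of relatively open faces $\Phi$ of the cube. At a zero of $R_0$ in $\Phi\times\mathbb R^2$, the derivative of $R_0$ in the direction $\eta_0-\eta$ equals $R_0(z;\eta_0)$, which is nonzero. These zeros therefore form a smooth semialgebraic hypersurface.

Project this hypersurface onto the $\eta$ plane. The critical points of the projection are exactly the zeros at which all derivatives of $R_0$ along $\Phi$ vanish. By the semialgebraic Sard theorem [18], the critical values lie in the zero set of a nonzero polynomial. Multiply these polynomials over all faces. ∎

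For a stable target we need not vary $M$. Regard the $\alpha_e$ as resistances. By Kirchhoff's formula, $(W_p+W_{p'}+W_s+W_u)/U$ is the effective resistance between the vertices $p$ and $p'$. It is at most the power dissipated by any unit current between them. Sending a current $1/3$ along each valence line gives

$$9m^2(W_p+W_{p'})\le U\sum_e m_e^2\alpha_e .\tag{16}$$

For $M,M'<3m$ and $\omega=1/2$, it follows that $\mathcal G_0\ge c_0\,\mathcal G_*$ with $c_0>0$. The proof of Lemma 2 then applies with $\omega$ as the only parameter, and the excluded set is finite.

### F. Power counting

**Lemma 3.** *For $\eta$ as in Lemma 2, every Laurent coefficient of $I$ in the regulators has an asymptotic expansion in integer powers of $\lambda$, with coefficients polynomial in $\ln\lambda$.*

*Proof.* Cover the compact set $Z$ by finitely many small neighborhoods, and insert a smooth partition of unity into (15). The rest of the cube does not contribute for small $\lambda$. Consider the neighborhood of a point $z^*\in Z$, and choose $l\in K$ with $z_l^*=0$. We may assume that $z_l<1/2$ throughout the neighborhood.

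*Removal of the zeros of $R$.* If $R(z^*)\ne0$, the factor $(R-i0)^{-D}$ is smooth in the neighborhood.

If $R(z^*)=0$, take $j$ from Lemma 2. When $j\in K$, first replace $z_l$ by $z_l'=z_lz_j$, which removes $z_j$ from the delta function. The measure acquires the smooth factor $z_j^{-b_l}$. The derivative with respect to $z_j$ becomes $\partial_j-(z_l/z_j)\partial_l$, which is unchanged at $z^*$ because $z_l^*=0$.

We may now use $R$ as an integration variable in place of $z_j$. The integral over $R$ pairs the distribution $(R-i0)^{-D}$ with a smooth function of compact support. The result is smooth in the other variables and entire in $D$ and $\nu$.

In either case we obtain an integral of the form (15), possibly with one variable fewer, in which $(R-i0)^{-D}$ is replaced by a smooth function that vanishes near $z_l=1$.

*Removal of the regulators.* Next integrate over the $z_k$ with $k\notin K$. Repeated integration by parts continues the result to a meromorphic function of $D$ and $\nu$, smooth in the remaining variables. Its poles lie at non-positive integer values of these $b_k$.

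The remaining integral has no further poles, because the delta function enforces $z_k\ge\lambda$. We can therefore expand in the regulators at fixed $\lambda$. Each Laurent coefficient is a finite sum of integrals

$$J(\lambda)=\int\prod_{k\in K'}dz_k\,z_k^{n_k-1}\ln^{c_k}\!z_k\;\,g(z)\;
\lambda\,\delta\Big(\lambda-\prod_{k\in K'}z_k\Big).\tag{17}$$

Here $l\in K'\subset K$, the $n_k$ and $c_k\ge0$ are integers, and $g$ is smooth and vanishes near $z_l=1$.

*Expansion.* For large $\operatorname{Re}\sigma$,

$$\int_0^1d\lambda\,\lambda^{\sigma-1}J(\lambda)
=\int\prod_{k\in K'}dz_k\,z_k^{\sigma+n_k-1}\ln^{c_k}\!z_k\;g(z).\tag{18}$$

Integration by parts continues this to a meromorphic function whose poles lie only at integer $\sigma$. There are no boundary terms at $z_l=1$. Further integrations by parts in $z_l$ thus show that (18) decreases faster than any power of $|\operatorname{Im}\sigma|$ in vertical strips.

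Invert the Mellin transform and move the contour to the left. A pole at $\sigma=-n$ gives $\lambda^n$ times a polynomial in $\ln\lambda$. The integral along $\operatorname{Re}\sigma=-n-\tfrac12$ is $O(\lambda^{n+1/2})$. Since $n$ is arbitrary, this is the asserted expansion. ∎

### G. The soft quark at the breakpoints

This subsection is an illustration and is not needed for the proof. Consider the box graph of Refs. [3,5], with lines $1,\dots,4$ carrying momenta $k$, $k+q'$, $k+p-p'$ and $k-p'$. Its large terms are $Q^2\alpha_2(\alpha_3+\alpha_4)$. Let line 1 be massive, and consider

$$v=(0,\,1-a,\,a,\,a),\qquad 0\le a\le1 .\tag{19}$$

This describes $k^+\sim Q^{-2a}$ and $k^-\sim Q^{2a}$. The soft region, estimated as $1/Q$ in Ref. [3], is the point $a=1/2$.

For all $0<a<1$ the dominant monomials are the same: $\alpha_1$, $\alpha_1^2$, $Q^2\alpha_2\alpha_3$ and $Q^2\alpha_2\alpha_4$. The soft point is therefore not rigid, in agreement with the observation in Ref. [5] that the one-loop soft integral is scaleless. Only the ends of the segment can produce terms in the expansion. They describe $k$ collinear to the target or to the photon, and they have integer exponents.

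The ultrasoft region is $v=(-1,0,0,0)$. Its apparent order $1/Q$ in Ref. [5] comes with one power of the ultrasoft $\mathbf k_\perp$ in the numerator, which integrates to zero. A quark mass in its place would survive the integration. But if line 1 has a fixed mass, $\alpha_1^2$ dominates alone and the region disappears. Theorem 1 shows that no combination of massive and massless lines produces such a term at any loop order.

### H. Completion of proof

By (2) and (3), all components of the external momenta are meromorphic in $\lambda$ at $\lambda=0$. So are the light-front spinors, the transverse polarization vectors, and $Q\epsilon_0$.

By Sec. III A, each graph for $T_{h',\pm}$ or $QT_{h',0}$ is a finite sum of scalar integrals multiplied by polynomials in these quantities. Lemma 3 then gives (5). Counterterm graphs are of the same type. Only finitely many graphs and sectors occur at a given order, so one polynomial describes all the excluded points. This proves Theorem 1.

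The difference $T_{h',\pm}-T^{(2)}_{h',\pm}$ has an expansion in even powers of $1/Q$, and by Ref. [3] it tends to zero. Its first possible term is therefore of order $Q^{-2}$, which gives (7).

The difference $T_{h',0}-T^{(3)}_{h',0}$ has an expansion in odd powers, and by Ref. [5] it is $o(1/Q)$. This gives (8), and proves Theorem 2.

### I. Off-shell photons and mesons

The proof extends to two related cases. In each, the new variable is included in $\eta$ and is taken to be generic.

If $q'^2=\rho Q^2$ with $\rho>0$, the large part of $\mathcal G_0$ becomes

$$\lambda^{-1}\big[W_q-\rho W_{q'}+(1-\omega)W_s+(\omega-\rho)W_u\big].$$

Take $\pi_+=3\hat e_p-\hat e_{p'}-\hat e_q-\hat e_{q'}$. The common bases again give exactly the trees and the large forests, so Lemma 1 holds. Lemma 2 holds with $\rho=-1$ at $\eta_0$. An amplitude with $n_L$ longitudinal photons is then $Q^{-n_L}$ times a series in $1/Q^2$ with logarithms.

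If $q'^2\neq0$ is fixed, as for a meson, $W_{q'}$ joins the small terms. Step 2 of Lemma 1 applies to it with $\mathcal M_-$ in place of $\mathcal M_+$. Lemma 2 holds with $q'^2<0$ at $\eta_0$. The expansions (5) follow as before. In particular, the factorization formula for longitudinal meson production [19] has a relative error of order $1/Q^2$, up to logarithms.

## IV. Conclusion

We have proved that each DVCS helicity amplitude has a definite parity in $1/Q$, at all powers and all orders of perturbation theory. For the transverse amplitudes, the error in the factorization theorem improves from $1/Q$ to $1/Q^2$. For the longitudinal amplitudes, the error in the twist-three formula improves from $1/Q^2$ to $1/Q^3$.

The result has three limits. It says nothing at the excluded kinematic points, which may include on-shell parton targets. It does not assert that the $1/Q^2$ terms factorize. Finally, although it allows constituent masses and chirality-violating vertices, it does not rule out a nonperturbative effect that no finite set of graphs represents.

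## References

[1] D. Müller, D. Robaschik, B. Geyer, F.-M. Dittes and J. Hořejši, Fortsch. Phys. **42**, 101 (1994); X. Ji, Phys. Rev. D **55**, 7114 (1997).

[2] A. V. Radyushkin, Phys. Rev. D **56**, 5524 (1997); X. Ji and J. Osborne, Phys. Rev. D **58**, 094018 (1998).

[3] J. C. Collins and A. Freund, Phys. Rev. D **59**, 074009 (1999), hep-ph/9801262.

[4] N. Kivel, M. V. Polyakov, A. Schäfer and O. V. Teryaev, Phys. Lett. B **497**, 73 (2001); N. Kivel and L. Mankiewicz, hep-ph/0305207.

[5] J. Schoenleber and R. Szafron, arXiv:2407.09263.

[6] Y. Guo, X. Ji, Y. Ji and J. Zhang, arXiv:2609.19544.

[7] V. M. Braun, Y. Ji and A. N. Manashov, arXiv:2501.08185, and references therein.

[8] G. Mishima, arXiv:1812.04373; H. Zhang, arXiv:2407.12107.

[9] A. Pak and A. Smirnov, Eur. Phys. J. C **71**, 1626 (2011); T. Yu. Semenova, A. V. Smirnov and V. A. Smirnov, Eur. Phys. J. C **79**, 136 (2019).

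[10] T. Kaneko and T. Ueda, Comput. Phys. Commun. **181**, 1352 (2010). For the relation between facets and Mellin poles, see L. Nilsson and M. Passare, J. Geom. Anal. **23**, 24 (2013).

[11] Y. Ma, arXiv:2312.14012; arXiv:2601.22144.

[12] E. Patterson, Commun. Number Theory Phys. **4**, 597 (2010); F. Tellander and M. Helmer, arXiv:2108.01410; U. Walther, arXiv:2206.05378.

[13] O. V. Tarasov, Phys. Rev. D **54**, 6479 (1996).

[14] R. N. Lee and A. A. Pomeransky, JHEP **11** (2013) 165.

[15] A. Frank, J. Algorithms **2**, 328 (1981); A. Schrijver, *Combinatorial Optimization* (Springer, 2003), Ch. 41.

[16] J. Oxley, *Matroid Theory*, 2nd ed. (Oxford, 2011); R. A. Brualdi, Bull. Austral. Math. Soc. **1**, 161 (1969).

[17] E. Gardi, F. Herzog, S. Jones and Y. Ma, arXiv:2407.13738.

[18] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Ch. 9.

[19] J. C. Collins, L. Frankfurt and M. Strikman, Phys. Rev. D **56**, 2982 (1997).
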